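\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rint}{\operatorname{rint}}
\newcommand{\sect}[1]{\vspace{0.6cm}\noindent{\Large\bf #1}\par\medskip\noindent\ignorespaces}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Zonotopal Translative Tiles of Small Multiplicity}
\medskip
\centerline{\LARGE\bf in $n$-Dimensional Space}

\bigskip\bigskip
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} In every dimension, {\it a zonotope which tiles by translations with multiplicity at most four is a parallelohedron, and a fivefold one is a parallelohedron or the direct sum of a parallelohedron and a fivefold octagon or decagon.} This description fails for multiplicity six in every dimension $n\ge3$. In $\E^3$, where all multiple tiles are zonotopes, six is therefore the least multiplicity of a tile which is neither a parallelohedron nor a cylinder. We also find the optimal bound, ten, for the length of a belt of a sixfold zonotopal tile.
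\end{minipage}}

\sect{1. Introduction}
Let $K$ be a convex body and $X$ a discrete multiset in $\E^n$. If almost every point lies in exactly $k$ of the translates $K+x$, $x\in X$, then $K+X$ is a {\it $k$-fold translative tiling} and $K$ is a {\it $k$-fold translative tile}. If $X$ can be taken to be a lattice, $K$ is a {\it $k$-fold lattice tile}. A onefold lattice tile is a {\it parallelohedron}.

The case $k=1$ is classical. Fedorov \cite{fedo} found the two types of parallelohedra in $\E^2$ and the five types in $\E^3$. Venkov \cite{venk} and McMullen \cite{mcmu} showed that every onefold translative tile is a parallelohedron.

Multiple tilings go back to Furtw\"angler \cite{furt}. Bolle \cite{boll} gave a criterion for multiple lattice tiles in the plane. Gravin, Robins and Shiryaev \cite{grs} proved that a multiple tile and its facets are centrally symmetric, so that in $\E^3$ it is a zonotope, and they asked for a classification. In the plane, Yang and Zong \cite{yz} proved that only parallelohedra occur for $k\le4$, and that $k=5$ adds two families of octagons and one family of decagons.

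In $\E^3$, Han, Sriamorn, Yang and Zong proved that only parallelohedra occur for $k\le 4$ \cite{hsyz2,hsyz4}, and that a belt of a sixfold tile has at most fourteen facets \cite{hsyz4}. Later they showed that $k=5$ adds only the cylinders over the planar fivefold tiles, and they found a tile of multiplicity at most ten which is neither a parallelohedron nor a cylinder \cite{hsyz5}. We extend these classifications to zonotopes of any dimension, and we replace both numerical bounds by the optimal ones.

\head{Theorem 1.} {\it If an $n$-dimensional zonotope is a $k$-fold translative tile with $k\le4$, then it is a parallelohedron.}

\head{Theorem 2.} {\it An $n$-dimensional zonotope is a fivefold translative tile if and only if it is a parallelohedron, or the direct sum of an $(n-2)$-dimensional parallelohedron and an octagon or decagon which is a fivefold translative tile of its plane.}

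\head{Theorem 3.} {\it Every belt of a zonotope which is a sixfold translative tile, and in particular of any sixfold translative tile in $\E^3$, has at most ten facets. This bound is attained in every dimension.}

\head{Theorem 4.} {\it For every $n\ge3$ there is an $n$-dimensional zonotope which is a sixfold lattice tile, but is neither a parallelohedron nor a direct sum of lower-dimensional zonotopes. In $\E^3$, the least multiplicity of a translative tile which is neither a parallelohedron nor a cylinder is exactly six.}

\medskip
For $n\le3$ the word ``zonotope'' is no restriction, so Theorems 1 and 2 contain the classifications of \cite{hsyz4,hsyz5}. Our proofs do not use those results. For $n\ge4$ it is a real restriction, and we have not been able to remove it.

The counting of angles around a ridge, and of the tiles into which a facet enters, is due to Yang and Zong \cite{yz} and was adapted to $\E^3$ in \cite{hsyz4}. We combine it with a periodicity relation of the kind underlying \cite{boll,kolo,gkrs}. For $k=5$ this attaches a plane to each belt with more than six facets. Comparing these planes forces the tile to split.

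\sect{2. Known Results}
The {\it belt} of a ridge (an $(n-2)$-dimensional face) of a centrally symmetric polytope with centrally symmetric facets consists of the facets parallel to that ridge. We use the following results.

\head{Lemma 1 (Venkov \cite{venk}, McMullen \cite{mcmu}).} {\it A convex body is a parallelohedron if and only if it is a centrally symmetric polytope with centrally symmetric facets, each of whose belts has four or six facets.}

\head{Lemma 2 (Gravin, Robins and Shiryaev \cite{grs}).} {\it Every multiple translative tile in $\E^3$ is a zonotope.}

\head{Lemma 3 (Zong \cite{zong}).} {\it Some convex decagons are sixfold lattice tiles of $\E^2$.}

\sect{3. Properties of Zonotopes}
For a finite set $V$ of vectors put $Z(V)=\sum_{u\in V}[-u/2,u/2]$. Throughout, $P=Z(U)$ has dimension $n\ge 2$ and no two generators $u\in U$ are parallel. We call $P$ {\it decomposable} if $U$ splits into two nonempty sets spanning complementary subspaces; then $P$ is the direct sum of the two corresponding zonotopes.

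The belts of $P$ correspond to the $(n-2)$-dimensional subspaces $L$ spanned by generators. Fix such an $L$, let $\pi$ be a projection along $L$ onto a plane, and put
$$G=Z(U\cap L),\qquad Z=Z(U\setminus L),\qquad Q=\pi(P).$$
Then $P=G+Z$, and $Q$ is a $2m$-gon, where $2m$ is the number of facets in the belt. We call $L$ {\it long} if $m\ge4$.

After changing signs of generators, $U\setminus L$ splits into classes $U_0,\dots,U_{m-1}$ whose images point along $m$ consecutive edges of $Q$, taken counterclockwise. Put
$$R_j=\sum_{u\in U_j}[o,u],\qquad g_j=\sum_{u\in U_j}u,\qquad c_0=-\tfrac12(g_0+\dots+g_{m-1}).$$
Extend the indices modulo $2m$ by $g_{j+m}=-g_j$, $R_{j+m}=-R_j$ and $c_{j+1}=c_j+g_j$. Then $c_{j+m}=-c_j$, the points $\pi(c_j)$ are the vertices of $Q$, and the belt consists of the facets
$$F_j=G+c_j+R_j,$$
with ridges $G+c_j$ and $G+c_{j+1}$. Since $R_j=g_j-R_j$, we have $Z=c_j+R_j+\dots+R_{j+m-1}$ for every $j$. So we may renumber, taking any index as $0$ and reversing the orientation if we wish. For $T\subset\{0,\dots,m-1\}$, the point $c_0+\sum_{j\in T}g_j$ of $Z$ projects to the boundary of $Q$ only if $T$ is an initial or a final segment.

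For $z\in Z$ let $\omega(z)$ be the angle of $Q$ at $\pi(z)$, as a fraction of a full turn. Call $F_{m+1},\dots,F_{2m-1}$ and $G+c_{m+2},\dots,G+c_{2m-1}$ the {\it left faces} of $P$, and their negatives the {\it right faces}.

\head{Lemma 4.} {\it {\rm (i)} If $\gamma\in\rint G$ and $z\in Z$, then $P$ coincides with $\pi^{-1}(Q)$ near $\gamma+z$. So $P$ fills the fraction $\omega(z)$ of a small ball around this point.

{\rm (ii)} Let $m\ge3$. Every chord of $Q$ parallel to $\pi(g_0)$ which meets the interior of $Q$ is longer than $\pi(g_0)$.

{\rm (iii)} Let $m\ge3$ and $r\in R_0\setminus\{o\}$. If $y$ is in the relative interior of a left face, then $y+r\in\operatorname{int}P$. For a right face, $y-r\in\operatorname{int}P$.}

\head{Proof.} A hyperplane supporting $P$ at $\gamma+z$ contains $G+z$ and is therefore parallel to $L$. This gives (i). The length of the chord is concave and symmetric as a function of its height, and it is not constant when $m\geq 3$. This gives (ii).

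The left faces lie in $G+c_0+R_1+\dots+R_{m-1}$, so $y+r\in\rint G+Z$. Moreover $\pi(r)=s\pi(g_0)$ with $0<s\le1$. Now (iii) follows from (i), (ii) and central symmetry. \done

We also need a planar observation.

\head{Lemma 5.} {\it Let $g_1,g_2,g_3\in\E^2$ point upwards in counterclockwise order, and let $g$ point horizontally to the right. Let $\Gamma$ be the right half of the boundary of the hexagon $H=Z(\{g_1,g_2,g_3\})$.

{\rm (i)} $H$ tiles with the lattice generated by $g_1+g_2$ and $g_2+g_3$.

{\rm (ii)} $H+[\alpha,\beta]g$ is the non-overlapping union of $H+\alpha g$ and $\Gamma+[\alpha,\beta]g$.

{\rm (iii)} If $H$ has integer height $h$, and $Y$ consists of one translate of $\mathbb{Z}g$ at each integer height, then $\Gamma+[\alpha,\alpha+1]g+Y$ covers almost every point exactly $h$ times.}

\head{Proof.} Part (i) is the usual tiling by a hexagon. Parts (ii) and (iii) are immediate on each horizontal line. \done

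\sect{4. Wheels and Proper Points}
Let $P+X$ be a $k$-fold tiling, and fix $L$. We refer to $P+x$ as ``the tile $x$'', counting tiles with multiplicity.

\head{Definition 1.} Let $\mathbb K$ be the countable field generated by the coordinates of the elements of $U$ and $X$. Vectors and subspaces defined over $\mathbb K$ are called {\it rational}. A point is {\it proper} if every rational hyperplane containing it is parallel to $L$.

\medskip
Almost all points of any translate of $L$ are proper, and rational translations preserve properness. A proper point of a tile $x$ lies in its interior, in the relative interior of a ridge $G+c_j+x$, or in the relative interior of a facet $F_j+x$. For proper points $p$ and $v$ put
\begin{align*}
\nu(p)&=\#\{x\in X:\ p\in G+x\}, & e_j(v)&=\nu(v-c_j),\\
f_j(v)&=\#\{x\in X:\ v\in\rint F_j+x\}, & \ell(v)&=f_0(v)+\dots+f_{2m-1}(v),
\end{align*}
and let $\varphi(v)$ be the number of tiles with $v$ in their interior. Periods of $\nu$ always refer to its values at proper points.

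We say that the tile $x$ {\it holds $v$ at position} $z\in Z$ if $v-x\in\rint G+z$. If $v$ is proper, $z\in Z$ is rational and $\nu(v-z)\ge1$, then some tile holds $v$ at position $z$. Positions with different projections belong to different tiles.

\head{Lemma 6.} {\it At a proper point $v$, the number $\kappa(v)=e_j(v)+e_{j+m}(v)$ does not depend on $j$. With $\Delta_j=\kappa-e_j-e_{j+1}$ we have
\begin{gather}
f_j-f_{j+m}=e_{j+m+1}-e_j=\Delta_j,\qquad e_j+e_{j+1}+f_j\ge\kappa,\\
k=\varpi+\varphi,\qquad\text{where }\ \varpi=\tfrac12\bigl(\kappa(m-1)+\ell\bigr),\\
\Delta_j(v+g_j)=\Delta_j(v).
\end{gather}}

\noindent{\bf Proof.} Near $v$, the tiles having $v$ on their boundary are wedges and half-spaces parallel to $L$. The multiplicity does not change across the half-hyperplane $v+L+\mathbb{R}_{+}g_j$, so
$$e_j+f_j=e_{j+m+1}+f_{j+m}.$$
Adding the same equation for $j+m$ gives $e_j+e_{j+m}=e_{j+1}+e_{j+m+1}$, and (1) follows. Opposite angles of $Q$ are equal, and $m$ consecutive angles add up to $(m-1)/2$ full turns. This gives (2). Finally,
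$$\Delta_j(v+g_j)=e_{j+m}(v+g_j)-e_{j+1}(v+g_j)=e_{j+m+1}(v)-e_j(v)=\Delta_j(v).$$
\done

A proper point with $\kappa\ge1$ is called a {\it wheel point}. A {\it left (right) tile at $v$} is one which has $v$ in the relative interior of a left (right) face. From now on we write $g=g_0$ and $R=R_0$.

\head{Lemma 7.} {\it Let $m\ge4$.

{\rm (i)} At a wheel point $v$ there are at least $\lfloor (m-2)/2\rfloor$ left tiles, and at least as many right tiles. If $\Delta_0(v)<0$, there are at least $\lceil (m-2)/2\rceil$ left tiles.

{\rm (ii)} Let $v\in\mathbb K^n+L$ be a proper point in the relative interior of $F_0+x$ or $F_m+x$. There is a rational $r\in\rint R$ such that $v'=v-r$ and $v''=v'+g$ lie in the two ridges of this facet parallel to $L$. They are wheel points, and we call them its ends. All left tiles at $v'$ and all right tiles at $v''$ have $v$ in their interior, and no tile is of both kinds.}

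\head{Proof.} Group the $m-2$ left ridges into consecutive pairs and apply the inequality in (1) to each pair. The right side is symmetric. If $\Delta_0(v)<0$, then $e_1\ge1$, so $e_{m+1}<\kappa$ and $e_{m+2}+f_{m+1}\ge1$. Pairing the remaining $m-3$ left ridges completes (i).

In (ii), the admissible vectors $r$ form a nonempty relatively open subset of a rational affine subspace, so one of them is rational. The rest follows from Lemma 4(ii) and (iii). \done

The next lemma turns coincidences of tiles into exact relations between the $g_j$.

\head{Lemma 8.} {\it Let $K$ be compact and convex, and let $x\in X$. Suppose that for each proper $p\in G+x$ there is a proper $q\in G+x$ with $q-p\in K$. Then $o\in K$.}

\head{Proof.} Otherwise some linear functional is at least $1$ on $K$. By iteration it is unbounded on $G+x$. \done

\sect{5. Long Belts}
For odd $m$ put $a_j=(-1)^jg_j$, so that $a_{j+m}=a_j$. For $T\subset\mathbb Z/m\mathbb{Z}$ put
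$$z_T=\sum_{j\in T}a_j-\tfrac12(a_0+\dots+a_{m-1})\in Z.$$
The point $z_T$ projects to the boundary of $Q$ only if $\{\pi(a_j):j\in T\}$ is the set of the $\pi(a_j)$ in some half-plane bounded by a line through $o$. Such a set has $(m\pm1)/2$ elements. For $m=5$ these sets $T$ are $\{j,j+2\}$ and $\{j,j+2,j+4\}$, and the corresponding $z_T$ are the $c_i$.

\head{Lemma 9.} {\it If $m\ge6$, then $k\ge7$. If $m=5$, then $k\ge5$, and when $k=5$ all $a_i-a_j$ are periods of $\nu$.}

\head{Proof.} Suppose first that some $\Delta_j(v)\ne0$. Since $\Delta_{j+m}=-\Delta_j$, we may assume $\Delta_0(v)<0$. Then $\kappa(v)\geq 1$ and $f_m(v)\ge1$, so the integer $\varpi(v)$ is at least $\lceil m/2\rceil$. Let $v'=v-r$ be an end of a facet counted by $f_m(v)$.

By (3), $\Delta_0(v-g)<0$. The left tiles at $v-g$ have both $v$ and $v'=(v-g)+(g-r)$ in their interiors. So they differ from the left tiles at $v'$, and Lemma 7 gives $\varphi(v)\ge m-2$. Thus $k\ge\lceil m/2\rceil+m-2$, which is $6$ for $m=5$ and at least $7$ for $m\ge6$.

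Now suppose that all $\Delta_j$ vanish identically. Then $e_j=e_{j+2}$, so every $g_j+g_{j+1}$ is a period of $\nu$.

If $m$ is even, then $e_j=\kappa/2$ for all $j$. At a wheel point $v$ we get $\varpi(v)\ge m-1$. Also $v-g$ is a wheel point, and its left tiles give $\varphi(v)\ge2$. So $k\ge7$.

If $m$ is odd, all $a_i-a_j$ are periods. The $m$ points $z_{\{j\}}$ have distinct projections in the interior of $Q$, and they differ by periods. Taking $v$ with $\nu(v-z_{\{0\}})\ge1$, we get $k\ge\varphi(v)\ge m$. \done

For $m=4$, let $\eta$ be a linear functional which vanishes on $L$ and $g$, with $h_i=\eta(g_i)>0$ for $i=1,2,3$. The {\it level} of a point $v$ in the tile $x$ is $\eta(v-x-c_0)$. The right ridges $G+c_2$, $G+c_3$ have levels $h_1$, $h_1+h_2$. The left ridges $G+c_7$, $G+c_6$ have levels $h_3$, $h_2+h_3$.

Call a wheel point {\it full} if $\ell=0$ and all $e_j=1$, and {\it simple} if $\kappa=\ell=1$.

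\head{Lemma 10.} {\it If $m=4$ and $k\le5$, then $k=5$, every wheel point is full or simple, and simple points exist. We have $\varphi=2$ at full points and $\varphi=3$ at simple points.}

\head{Proof.} Let $v$ be a wheel point. If $\ell(v)=0$, all $\Delta_j(v)$ vanish, so $e_j=\kappa/2$ for all $j$. As $3\kappa/2\le5$, the point $v$ is full.

If $\ell(v)\ge1$, then $\varphi(v)\ge2$ by Lemma 7, so $\varpi(v)\le3$. Hence
\begin{equation}
\kappa=1\ \text{ and }\ \ell\in\{1,3\}\quad\text{at every wheel point with }\ell\ge1.
\end{equation}
Since $\kappa(v)$ is odd, some $\Delta_j(v)$ is nonzero. Renumber so that $\Delta_0(v)=-1$. Then $e_0(v)=e_1(v)=1$ and $f_4(v)=f_0(v)+1$. Let $v'=v-r$ and $v''$ be the ends of a facet counted by $f_4(v)$.

By (3), $\Delta_0(v\pm g)=-1$. The points $v'$ and $v''$ lie in the relative interiors of the facets $F_0$ of the tiles counted by $e_1(v)$ and $e_0(v)$, respectively. So (4) applies to all four points. Since $e_5(v')=1$, we have $\Delta_0(v')=1-e_0(v')$.

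\smallskip
{\it Suppose that $\Delta_0(v')=1$.} Then $\Delta_0(v'')=1$ too, and
$$e_5(v-g)=e_0(v')=e_1(v'')=e_4(v+g)=0.$$
The inequality in (1) now provides the following tiles:
\begin{center}
\begin{tabular}{ll}
$A$, a left tile at $v-g$, & at level $\ge h_2+h_3$;\\
$B$, a left tile at $v'$, & at level $\le h_3$;\\
$C$, a right tile at $v''$, & at level $\le h_1$;\\
$D$, a right tile at $v+g$, & at level $\ge h_1+h_2$.
\end{tabular}
\end{center}
Each has $v$ in its interior, at the stated level. The levels show that $A\ne B$ and $C\ne D$, and that $A=C$ and $B=D$ cannot both hold. Also $B\ne C$ by Lemma 7. So $\varphi(v)\ge3$. Therefore $k=5$, $\varphi(v)=3$ and $v$ is simple.

\smallskip
{\it Suppose that $\Delta_0(v')=0$.} The tile counted by $e_0(v')$ gives $f_0(v)\ge1$, so $f_0(v)+f_4(v)=3$. Thus this alternative cannot arise when $f_0(v)+f_4(v)=1$, and we have proved that any wheel point with $f_j+f_{j+4}=1$ for some $j$ is simple. But $f_0(v')=f_4(v')\ge1$. By (4), $\ell(v')=3$ and $f_j(v')+f_{j+4}(v')=1$ for another $j$. This is a contradiction.

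\smallskip
Finally, suppose that all wheel points are full, and let $v$ be one. Then $v-g_2$ and $v-g$ are wheel points. So there are tiles holding $v$ at the positions $c_0+g_2$, $c_1+g_2$ and $c_6+g$. These have distinct interior projections, and $k\ge3+3$, a contradiction. \done

\noindent{\bf Lemma 11.} {\it Let $m=4$ and $k=5$. After renumbering and scaling $\eta$, the triple $(h_1,h_2,h_3)$ is $(1,1,1)$ or $(2,1,1)$, and at all proper points
\begin{equation}
e_0=e_1=e_3=e_6\le1,\qquad e_2=e_4=e_5=e_7.
\end{equation}
In particular, $\nu$ is invariant under the group $\Lambda$ generated by $g$, $g_1+g_2$ and $g_2+g_3$.}

\head{Proof.} Let $v$ be simple, and renumber so that $\Delta_0(v)=-1$. The points $v\pm g$, $v'$, $v''$ are simple with $\Delta_0\neq0$. Hence $A,B,C,D$ have these points on ridges, and their levels are exactly $h_2+h_3$, $h_3$, $h_1$, $h_1+h_2$. As $\varphi(v)=3$, they are all the tiles with $v$ in their interior, and one of $A=D$, $A=C$, $B=D$ holds.

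Since $\Delta_1(v)=\Delta_2(v)=\Delta_3(v)=0$, the point $v$ satisfies (5) with $e_3(v)=1$. So $v-g_2$ is a wheel point. By (1) with $j=0$ at that point, some tile holds $v$ at a position $c_0+g_2+\tilde r$ with $\tilde r\in R$. This position has an interior projection and level $h_2$, so the tile is $B$ or $C$. These hold $v$ at $c_0+g_3+r$ and $c_0+g_1+r$. Thus $h_2=h_3$ or $h_2=h_1$, and correspondingly $\pi(g_2-g_3)$ or $\pi(g_1-g_2)$ is shorter than $\pi(g)$ and parallel to it. Together with the coincidence above, this makes $(h_1,h_2,h_3)$ proportional to $(1,1,1)$, $(2,1,1)$ or $(1,1,2)$. The last case is the mirror image of the second.

Put $d_{ij}=|\det(\pi g_i,\pi g_j)|$. We have shown that a simple point with $\Delta_0\ne0$ forces
$$d_{02}\le\min(d_{01},d_{03}),\qquad \min(d_{12},d_{23})<d_{02}.$$
The identity $d_{02}d_{13}=d_{01}d_{23}+d_{03}d_{12}$ then gives $d_{13}\ge d_{12}+d_{23}$. A simple point with $\Delta_1$, $\Delta_2$ or $\Delta_3$ nonzero would likewise force
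$$d_{13}\le d_{12},\qquad d_{02}\le\min(d_{12},d_{23})\qquad\text{or}\qquad d_{13}\le d_{23},$$
respectively. All three are impossible. So every simple point has $\Delta_1=\Delta_2=\Delta_3=0$ and satisfies (5). At all other proper points (5) is trivial. The periods are $c_1-c_0$, $c_3-c_1$ and $c_6-c_0$. \done

\noindent{\bf Definition 2.} Let $E$ be a two-dimensional subspace complementary to $L$. A point $q$ is {\it layered} if every tile $x$ containing $q$ satisfies $q-x\in G+\lambda_x$ for some $\lambda_x\in Z\cap E$.

\head{Lemma 12.} {\it Let $k=5$ and let $L$ be long. After renumbering, there is a rational plane $E$ complementary to $L$ with the following properties.

{\rm (a)} $\nu\le1$, and $g_1+g_2$ is a period of $\nu$.

{\rm (b)} Modulo $E$, the sequence $(g_0,\dots,g_{m-1})$ is $(w,-w,w,-w,w)$ or $(o,w,-w,w)$ for some $w$.

{\rm (c)} Every proper $p$ with $\nu(p)=1$ is layered, and its vectors $\lambda_x$ span $E$.

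{\rm (d)} If $x$ is one of the tiles containing such a $p$, then every proper point of $x+\lambda_x+G$ is layered.}

\head{Proof.} We begin with a sufficient condition. Let $\Lambda$ be a group of rational periods of $\nu$ which spans a plane $E$ complementary to $L$. Suppose that $S\subset\Lambda\cap Z$ contains $o$, spans $E$, has distinct projections, and satisfies
\begin{equation}
\sum_{\lambda\in S}\omega(\lambda)=5.
\end{equation}
If $\nu(p)\ge1$, then for each $\lambda\in S$ some tile holds $p$ at position $\lambda$. By (6) no other tile contains $p$. This gives $\nu\le1$ and (c). It also gives (d), because a proper $q\in x+\lambda_x+G$ has $\nu(q)=\nu(q-\lambda_x)\ge1$.

By Lemmas 9 and 11 there are three cases. In each of them $g_1+g_2$ is a period.

\head{Case 1.} {\it $m=5$.} Let $x\in X$, let $p\in G+x$ be proper, and put $v=p+z_T$ with $|T|=2$. By Lemma 9, for every $T'$ with $|T'|=2$ some tile holds $v$ at $z_{T'}$. So $v$ is a wheel point, and $\varphi(v)\le3$.

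The five points $z_{\{j,j+1\}}$ have interior projections, and cyclically consecutive ones have different projections. Hence there are exactly three projections, two of which are taken twice, and positions with equal projections belong to the same tile. As $p$ and $T$ are arbitrary, Lemma 8, with $K$ a single point, shows that such positions are equal. After renumbering we obtain $a_1+a_2=a_3+a_4$ and $a_2+a_3=a_4+a_0$, that is,
$$\delta:=a_3-a_1=a_2-a_4=a_0-a_3.$$
So the group $\Lambda$ generated by the $a_i-a_j$ is generated by $\delta$ and $a_4-a_3$. Moreover,
\begin{gather*}
\delta=\tfrac13(a_0-a_1+a_2-a_4),\\
a_4-a_3=\tfrac12\bigl(z_{\{2,4\}}+z_{\{1,2,4\}}\bigr),\qquad a_4-a_1=\tfrac12\bigl(z_{\{2,4\}}+z_{\{0,2,4\}}\bigr).
\end{gather*}
These three points lie in $Z$. The first has an interior projection, and the other two project to midpoints of non-parallel edges of $Q$. Thus $S=\{o,\pm\delta,\pm(a_4-a_3),\pm(a_4-a_1)\}$ satisfies (6). All $a_j$ are congruent modulo the span $E$ of $\Lambda$, which gives (b).

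\medskip
For $m=4$, note that by Lemma 11 a full point $v$ is held at the four positions $c_6+g$, $c_3-g$, $c_7+g$, $c_2-g$. These have interior projections and levels $h_2+h_3$, $h_1+h_2$, $h_3$, $h_1$. At such a point we write $A$ and $D$ for the tiles belonging to the first two positions.

\head{Case 2.} {\it $m=4$ and $(h_1,h_2,h_3)=(2,1,1)$.} There are no full points, since these would have $\varphi\ge3$. So every proper $v$ with $e_0(v)=1$ is simple. The tiles $A,B,C,D$ have levels $2,1,2,3$, and hence $A=C$.

Put $b=g_1-g_2-g_3$. Let $p\in G+x$ be proper and take $v=p+c_6+g$. Then $e_0(v)=1$ and $x=A=C$. So $G+x$ contains
$$v''-c_2=p+(g-r)-b,\qquad\text{where }g-r\in\rint R.$$
It follows that $\pi(b)=s\pi(g)$ with $0<s<1$, and Lemma 8 with $K=R-b$ gives $b\in R$.

The vectors $z=g_2+b$ and $z'=g_3+g-b$ belong to $\Lambda$. The points $c_0+z$ and $c_0+z'$ lie in $Z$, with interior projections and level $1$. Whenever $e_0(v)=1$, both positions must therefore belong to $B$. Taking $v=p+c_0+z$ and using Lemma 8, we get $z=z'$, that is,
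$$g=2g_1-g_2-3g_3.$$
So $\Lambda$ is generated by $g_1+g_2$ and $g_2+g_3$. It spans a plane $E$ for which (b) holds. Now
$$g_1-g_3=\tfrac12\bigl(c_4+(c_6+g)\bigr),\qquad g_2+g_3=c_5+\tfrac12(g-b).$$
Both points lie in $Z$. The first has an interior projection, and the second projects into the relative interior of an edge. Thus $S=\{o,\pm(g_1-g_3),\pm(g_2+g_3)\}$ satisfies (6).

\head{Case 3.} {\it $m=4$ and $(h_1,h_2,h_3)=(1,1,1)$.} At every proper $v$ with $e_0(v)=1$, full or simple, the levels and the value of $\varphi(v)$ force $A=D$. So the positions $c_6+g$ and $c_3-g$ always belong to the same tile. By Lemma 8 they are equal, which means
$$g_1-g_3=g,\qquad c_2-c_7=c_3-c_6=2g.$$

We claim that if $e_0(v)=1$, then the line $v+\mathbb Rg$ contains a proper point $q$ with $e_5(q)=1$. If $v$ is full, take $q=v$. Otherwise write $\pi(r)=s\pi(g)$ with $0<s<1$, and take $q=v-sg$. The tile counted by $e_1(v)$ gives $f_0(q)\ge1$, so $e_5(q)+f_4(q)\ge1$ by (1).

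Suppose that $f_4(q)\geq 1$. Let $q'=q-\tilde r$ be an end of such a facet, with $\pi(\tilde r)=\tilde s\pi(g)$ and $0<\tilde s<1$. By (5), $e_7(q')=e_5(q')=1$. The corresponding tile holds $v$ at
$$c_7+sg+\tilde r=c_0+sg_1+(1-s)g_3+\tilde r\in Z.$$
This position projects to the interior point $\pi(c_7+(s+\tilde s)g)$, at level $1$. The positions of $B$ and $C$ project to $\pi(c_7+sg)$ and $\pi(c_7+(1+s)g)$. So $\varphi(v)\ge4$. This contradiction proves the claim.

Let $\mathcal R$ be the set of lines $p+\mathbb Rg$ with $p$ proper and $\nu(p)=1$. Each of them contains a translate of $\mathbb Zg$ on which $\nu=1$. By the claim, and by its analogue with $F_0$ and $F_4$ exchanged, $\mathcal R$ is invariant under $\pm(g_1+g_2+g_3)$. It is also invariant under $\Lambda$, and hence under each of $\pm g_1$, $\pm g_2$, $\pm g_3$.

Write $g_2-g_1=w+\alpha g$ with $w\in L$. Let $p\in G+x$ be proper. The line $l=p+c_0+g_2+\mathbb Rg$ meets the interior of the tile $x$ at level $1$. The four lines $l-c_0$, $l-c_7$, $l-c_6$, $l-c_5$ belong to $\mathcal R$. Their tiles meet $l$ at levels $0,1,2,3$, in segments $1,2,2,1$ times as long as $g$. At almost every point of $l$ they contribute $\frac12+2+2+\frac12=5$ to the multiplicity. So $x$ is one of the tiles coming from $l-c_7$. This means that $p+w\in G+x$, and Lemma 8 gives $w=o$.

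Thus all $g_j$ lie in one plane $E$, and (b) holds. The octagon $\widetilde Q=Z(\{g_0,g_1,g_2,g_3\})$ lies in $Z\cap E$ and projects onto $Q$. Given a proper $p$ with $\nu(p)=1$, choose a proper $p'\in p+g_1+\mathbb Rg$ with $\nu(p')=1$, and put $Y=(p+\Lambda)\cup(p'+\Lambda)$. By Lemma 5, $\widetilde Q+Y$ is a tiling of $p+E$ with multiplicity $1+1+3=5$.

As $\nu=1$ on $Y$, the corresponding tiles account for the whole multiplicity at each point of $p+E$. So every point of $p+E$ is layered. This gives (d) and the first part of (c). The vectors $\lambda_x$ at $p$ which lie in $\mathbb Rg$ are $o$ and $\pm g$, and they contribute only $2$. So the $\lambda_x$ span $E$. \done

\noindent{\bf Lemma 13.} {\it If $k=5$, $n\ge3$ and $P$ is indecomposable, then no $L$ is long.}

\head{Proof.} Suppose that $L_0$ is long. As $P$ is indecomposable, the span of $U\setminus L_0$ contains a nonzero vector of $L_0$. Choose an $(n-3)$-dimensional subspace $M\subset L_0$ which is spanned by generators and does not contain this vector. Then $U\setminus L_0$ spans $\E^n/M$.

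The generators outside $M$ determine a finite set $\mathcal P$ in the projective plane of $\E^n/M$. Its points are the subspaces $L\supset M$ of dimension $n-2$ spanned by generators. The number $m$ of such an $L$ is the number of lines joining it to the other points of $\mathcal P$. For every long $L\in\mathcal P$, the other points are not collinear. For $L=L_0$ this is the choice of $M$, and for $L\ne L_0$ collinearity would leave only two lines through $L_0$.

\head{Step 1.} {\it For long $L\in\mathcal P$, with $E$ as in Lemma 12, the hyperplane $E+M$ does not depend on $L$.}

Assume that $o\in X$, and put $G'=Z(U\cap M)$. Choose $v\in\rint G'$ so that every rational hyperplane through $v$ is parallel to $M$. We show that $E+M$ is spanned by $M$ and the centres of the tiles containing $v$.

Let $G'\pm u/2$ be the two facets of $G$ parallel to $M$, where $u$ is a signed sum of the generators in $L\setminus M$. Put $p_s=v+su$. This point is proper for all but countably many $s$. It lies in $G$ exactly when $|s|\le1/2$.

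A linear functional maximized on $P$ at $p_{1/2}$ vanishes on $M$ and on $U\setminus L$, so it is zero. Hence $p_{1/2}\in\operatorname{int}P$. For $s$ slightly larger than $1/2$, the point $p_s$ therefore lies in $(P\cap L)\setminus G$ and is not layered.

For each of the finitely many tiles $x$ which meet $\{p_s:|s|\le1\}$, define $\lambda_x\in E$ by $x+\lambda_x\in L$, and put $I_x=\{s:p_s\in x+\lambda_x+G\}$. Choose $s_0\in(0,1/2)$ such that $p_{s_0}$ is proper and no $I_x$ has an endpoint in $[s_0,1/2)$.

Let $x$ be a tile containing $p_{s_0}$. By (c), $s_0\in I_x$ and $\lambda_x\in Z$. By (d), the right endpoint of $I_x$ is $1/2$. By the choice of $v$, the only facet of $x+\lambda_x+G$ through $p_{1/2}$ is parallel to $M$, so it is $x+\lambda_x+G'+u/2$. Consequently
$$x+\lambda_x\in M,\qquad v\in x+\lambda_x+\rint G.$$
Thus these tiles hold $v$ at the same positions as $p_{s_0}$. They account for the whole multiplicity at $v$, so no other tile contains $v$. Their centres are congruent to the $-\lambda_x$ modulo $M$, and the $\lambda_x$ span $E$. This completes Step 1.

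\head{Step 2.} {\it The configuration $\mathcal P$ cannot exist.}

Let $\theta$ be a linear functional with kernel $E+M$, and take this kernel as the line at infinity. Every long point is finite, because $E$ is complementary to $L$. Give each finite point of $\mathcal P$ the mass $\sum|\theta(u)|$, summed over its generators.

At a long point $L$, the $2m$ rays of the $m$ lines correspond in cyclic order to the $g_j$. The number $\theta(g_j)$ is the mass on the $j$-th ray minus the mass on the opposite ray. By (b), the cyclic sequence $\theta(g_j)$ either alternates between $\alpha$ and $-\alpha$, or is $(0,\alpha,-\alpha,\alpha,0,-\alpha,\alpha,-\alpha)$. So unless it vanishes identically, any three consecutive terms include a negative one.

Let $K$ be the convex hull of the finite points. Suppose that a long point $L$ is not interior to $K$. Then $K$ lies on one side of a line through $L$. At least three consecutive rays point strictly into that side, and they have $\theta(g_j)\ge0$. Hence all $\theta(g_j)$ vanish. Also $K\ne\{L\}$, since the other points are not collinear. So $K$ is a segment and $L$ is not one of its endpoints. But then at least three points at infinity lie off the line of $K$, and the endpoints of $K$ are long. This contradicts what has just been shown.

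Thus all long points are interior to $K$, and the vertices of $K$ are not long. At a vertex $q$, the two side lines and the line $qL_0$ must then contain all of $\mathcal P$. So at most one diagonal leaves each vertex. Hence $K$ is a triangle, or a quadrilateral whose diagonals meet at $L_0$.

A point of $\mathcal P$ on none of the lines $qL_0$ lies on a side line through every vertex. For a triangle there is no such point, so $L_0$ lies on only three lines, a contradiction. For a quadrilateral, such a point is the intersection of two opposite side lines. Both intersections $z_1,z_2$ must belong to $\mathcal P$, since $L_0$ is long. They lie outside $K$, hence at infinity. Now $z_1$ is joined to the other points by two side lines, by $z_1L_0$ and by the line at infinity. So $z_1$ is long but not finite, again a contradiction. \done

\sect{6. Proofs of the Theorems}
{\bf Proof of Theorem 1.} By Lemmas 9 and 10, every belt has four or six facets. Lemma 1 completes the proof. \done

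\noindent{\bf Proof of Theorem 2.} A parallelohedron is a fivefold tile, and the product of a fivefold tiling with a onefold tiling is a fivefold tiling. This proves sufficiency.

Conversely, write the fivefold tile $P$ as a direct sum of indecomposable zonotopes. A generic section of the tiling shows that the sum of any subfamily of them is a fivefold tile of its span. By Lemmas 1, 9 and 13, each summand is a parallelohedron, an octagon or a decagon. Direct sums of parallelohedra are parallelohedra. So it remains to exclude a fivefold tiling $(Q_1\oplus Q_2)+X$ in which each $Q_i$ has at least eight edges.

Let $L_i$ be the plane of $Q_i$. Both are long. Let $\nu_i$ be the function $\nu$ for $L=L_i$, so that $G=Q_i$. By Lemma 12(a), $\nu_1\le1$ and $\nu_2\le1$, and $\nu_1$ has a period $\lambda\in L_2$ which is the sum of two consecutive edge vectors of $Q_2$. The polygons $Q_2$ and $Q_2+\lambda$ overlap.

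Take $x\in X$. The polygons $Q_1+x'$, $x'\in X$, which lie in the plane $x+\lambda+L_1$ form a packing, and they cover $Q^*=Q_1+x+\lambda$. None of them equals $Q^*$, for otherwise $x$ and $x+\lambda$ would make $\nu_2\ge2$. So an edge of one of them meets the interior of $Q^*$. By Lemma 4(ii), an endpoint of this edge lies in the interior of $Q^*$.

Near this endpoint we have a onefold tiling by translates of $Q_1$. But formula (2), whose proof is local, gives a multiplicity of at least $3/2$ there. This contradiction proves the theorem. \done

\noindent{\bf Proof of Theorem 3.} The bound follows from Lemmas 2 and 9. It is attained by the direct sum of a cube and a decagon from Lemma 3. \done

\noindent{\bf Proof of Theorem 4.} In $\E^2$ put
$$g_1=(1,2),\quad g_2=(0,1),\quad g_3=(-1,1),\quad g=(5,0),\quad H=Z(\{g_1,g_2,g_3\}).$$
The hexagon $H$ has height $4$ and tiles with the lattice $\Lambda_0$ generated by $(1,3)$ and $(-1,2)$. This lattice has one translate of $\mathbb Zg$ at each integer height. (The octagon $H+[o,g]$ is one of the fivefold tiles of \cite{yz}.)

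Let $d=n-2$, let $\varepsilon_1,\dots,\varepsilon_d$ be the remaining coordinate vectors of $\E^n$, and define
$$P=H+\sum_{i=1}^d Z\Bigl(\Bigl\{\varepsilon_i+\frac{g}{2d},\ \varepsilon_i-\frac{g}{2d}\Bigr\}\Bigr).$$
Let $\Lambda'$ be the lattice generated by $\Lambda_0$ and the vectors $2\varepsilon_i$. Then
$$\Lambda=\Lambda'\cup\bigl(\Lambda'+\tfrac12g+\varepsilon_1+\dots+\varepsilon_d\bigr)$$
is a lattice too. The section of $P$ over $t\in[-1,1]^d$ is
$$H+\bigl[-\tfrac s2,\tfrac s2\bigr]g,\qquad s=\frac1d\sum_{i=1}^d(1-|t_i|).$$
A generic plane parallel to $\E^2$ meets one layer of tiles from each of the two cosets of $\Lambda'$. It does so at parameters $t,t'$ with $|t_i|+|t_i'|=1$ for all $i$. So the section of $P+\Lambda$ consists of
$$H+\bigl[-\tfrac s2,\tfrac s2\bigr]g+\Lambda_0\qquad\text{and}\qquad H+\bigl[\tfrac s2,1-\tfrac s2\bigr]g+\Lambda_0.$$
By Lemma 5, this is the union of two tilings by $H$ and the family $\Gamma+[-\frac s2,1-\frac s2]g+\Lambda_0$. Its multiplicity is $1+1+4=6$. Hence $P+\Lambda$ is a sixfold lattice tiling.

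Any two of $g_1,g_2,g_3$, together with the pair $\varepsilon_i\pm g/(2d)$, form a minimal linearly dependent set. So $P$ is indecomposable. The belt of the subspace spanned by the vectors $\varepsilon_i+g/(2d)$ has eight facets, so $P$ is not a parallelohedron.

For $n=3$, this tile has the generators $(1,2,0)$, $(0,1,0)$, $(-1,1,0)$ and $(\pm\frac52,0,1)$. Its volume is $30$, its lattice has determinant $5$, and it is not a cylinder. By Lemma 2 and Theorems 1 and 2, no smaller multiplicity is possible. \done

Two questions remain open. The first concerns the hypothesis that $P$ is a zonotope, on which Lemma 4 depends.

\head{Problem 1.} Is every convex body in $\E^n$, $n\ge4$, which tiles by translations with multiplicity at most four a parallelohedron?

\head{Problem 2.} Determine all sixfold translative tiles in $\E^3$.

\end{document}
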